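\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd,geometry}
\usepackage[breaklinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Cox}{\mathrm{Cox}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\cone}{\mathrm{Cone}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\git}{/\!\!/}
\newcommand{\rar}{\rightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
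\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Crepant resolutions of hyperpolygon spaces via the tree of lattices.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Hubbard's theorem that the crepant resolutions of the affine hyperpolygon space, projective or not, correspond bijectively to the maximally-biconnected complexes. Each complex orients the tree of lattices of a discretely valued field, and the valuative criterion for properness becomes the statement that a certain subtree has exactly one sink. Two explicit degenerations show that no other resolutions exist. We also recover Hubbard's presentation of the Cox ring and the classification of complete polygon spaces.
\end{abstract}
\maketitle
\tableofcontents

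\section{Introduction}
The star-shaped quiver with $n$ legs and dimension vector $(2,1,\ldots,1)$ gives rise to a family of Nakajima quiver varieties $\MM_\theta$ of dimension $2n-6$, the hyperpolygon spaces. They go back to Konno \cite{Konno}; their cores were described by Harada-Proudfoot \cite{HP} and their wall crossings by Godinho-Mandini \cite{GM}. Bellamy-Craw-Rayan-Schedler-Weiss \cite{BCSRW} proved that the projective crepant resolutions of the cone $\MM_0$ are the spaces $\MM_\theta$ with $\theta$ generic. For $n\geq 5$, Hubbard \cite{Hubbard} then classified all crepant resolutions of $\MM_0$. Kaplan-Schedler \cite{KS} have since constructed non-projective crepant resolutions of many other quiver varieties, but we know of no second proof of Hubbard's classification.

We give a simpler proof. The three theorems below are the three theorems of \cite[Section~1]{Hubbard}, and Theorem \ref{thm:main} is the main one. What is new here is the argument, which assumes no result of \cite{Hubbard}.

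\subsection{The Cox ring.}
Let $V=\CC^2$. Following Hubbard, let $\calX\subseteq V^n\times\CC^n$ be defined by the equation $\sum_i c_iv_i^2=0$ in $\mathrm{Sym}^2V$. The quotient $X=\calX\git\SL(V)$ carries an action of a torus $T$ of rank $n$ (see Definition \ref{def:X}).

\begin{theorem}\label{thm:cox}
Let $n\geq 5$. The Cox ring of any crepant resolution of $\MM_0$ is isomorphic, as a graded algebra, to $\CC[X]$. It has generators $\varphi_{i,j}=-\varphi_{j,i}$ of degree $e_i+e_j$ and $c_k$ of degree $-2e_k$, and its ideal of relations is generated by the Pl\"ucker quadrics in the $\varphi_{i,j}$ and the elements $\sum_k\varphi_{i,k}\varphi_{j,k}c_k$, for $i\leq j$.
\end{theorem}

The key observation is that $\calX$ is, up to subsets of codimension at least two, a vector bundle over $V^n$. It is therefore factorial.

\subsection{The crepant resolutions of $\MM_0$.}
To a maximally-biconnected complex $\Delta$ on $[n]=\{1,\ldots,n\}$ (see Definition \ref{def:complex}), Hubbard attaches a set $\Psi_\Delta$ of orbit cones and a subset $U(\Psi_\Delta)\subseteq X$ (see Definition \ref{def:Psi}).

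\begin{theorem}\label{thm:main}
Let $n\geq 5$. The assignment
\[ \Delta\longmapsto\big[\,U(\Psi_\Delta)\git T\rar\MM_0\,\big] \]
is a well-defined bijection from the maximally-biconnected complexes on $[n]$ to the crepant resolutions of $\MM_0$, taken up to isomorphism over $\MM_0$.
\end{theorem}

\begin{corollary}\label{cor:count}
The number of crepant resolutions of $\MM_0$ is the Ho\c{s}ten-Morris number $\lambda(n)$.
\end{corollary}

The proof in \cite{Hubbard} classifies the orbit cones of $X$ and of the cone over $\mathrm{Gr}(2,n)$, determines when the latter overlap, and builds quotients by the theory of bunches \cite{ADHL}. It then classifies the complete polygon spaces and lifts that classification along a stratification. It also relies on the GIT fan of \cite{BCSRW} and on the descriptions of the semistable locus and the core in \cite{Konno,HP}. We need none of these ingredients, and argue as follows.
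\begin{enumerate}
\item We impose on $(T^*\PP^1)^n$ a stability condition modelled on Konno's, with the members of $\Delta$ as the short sets. One argument on a tree shows that the symplectic reduction $\MM_\Delta$ is both separated and proper over $\MM_0$, for all $\Delta$ at once (Proposition \ref{prop:proper}).
\item Every crepant resolution is an open subset of the non-separated union $\MM_\tot$ of the $\MM_\Delta$ (Proposition \ref{prop:embed}).
\item Two degenerations force such an open subset to lie inside a single $\MM_\Delta$ (Lemmas \ref{lem:flop} and \ref{lem:shrink}).
\end{enumerate}
Orbit cones enter only at the end, to check that $\MM_\Delta$ is the quotient named in the theorem.

Several ideas are borrowed. Step (2) is Hubbard's strategy; it combines the standard embedding of \cite[Construction~1.6.3.1]{ADHL} with Proudfoot's idea \cite{Proudfoot} of gluing all GIT quotients together. The argument in Step (1) is Langton's method of elementary modifications \cite{Langton}, carried out on the tree of \cite{Serre}. The family in Lemma \ref{lem:flop} is a cotangent version of one that Hubbard uses for polygon spaces, and it reflects the Mukai flops of \cite{GM}. Lemma \ref{lem:shrink} applies his argument on uniqueness of limits \cite[Section~5.2]{Hubbard} to a single line.

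\subsection{Complete polygon spaces.}
Let $Y\subseteq X$ be the locus $c_1=\cdots=c_n=0$, which is the affine cone over $\mathrm{Gr}(2,n)$. The next theorem is an input to Theorem \ref{thm:main} in \cite{Hubbard}. For us it is a by-product.

\begin{theorem}\label{thm:polygon}
Let $n\geq5$. The assignment $\Delta\mapsto U(\Phi_\Delta)$ of Definition \ref{def:Psi} is a bijection from the full maximally-biconnected complexes on $[n]$ to the non-empty $T$-invariant open subsets of $Y$ that have a complete geometric quotient. There are $\lambda(n)-n$ of these.
\end{theorem}

Complete quotients of open subsets of $(\PP^1)^n$ were studied earlier by Bia{\l}ynicki-Birula-Sommese \cite{BBS} and Polito \cite{Polito}. Nekrasov-Panina \cite{NP} attach compactifications of $M_{0,n}$ to the same complexes, which they call Alexander self-dual.

\section{Background}
\subsection{Conventions.}
Throughout, $n\geq5$. Varieties are integral, separated and of finite type over $\CC$, and resolutions are proper. Principal bundles are Zariski locally trivial. An open subset is \emph{big} if its complement has codimension at least two. Besides the fundamental theorems of invariant theory for $\SL(2)$ \cite{Procesi}, we use the following standard facts.
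\begin{enumerate}
\item[(F1)] The birational map between two crepant resolutions of a variety identifies a big open subset of one with a big open subset of the other. (A prime divisor on one has discrepancy zero over the other, whereas exceptional divisors over a smooth variety have positive discrepancy; see \cite[Section~2.3]{KM}.)
\item[(F2)] The complement of a non-empty affine open subset of a smooth variety is a union of prime divisors.
\item[(F3)] Let a reductive group act on a smooth symplectic variety with a moment map. If an invariant open subset of the zero fibre is a principal bundle over a scheme, then that scheme is smooth and symplectic.
\end{enumerate}

\subsection{Complexes.}
\begin{definition}\label{def:complex}
A set of subsets of $[n]$ is a \emph{complex} if it is closed under taking subsets. It is \emph{biconnected} if no two of its members, possibly equal, have union $[n]$. A \emph{maximally-biconnected complex} is one that is maximal among biconnected complexes. A complex is \emph{full} if it contains every singleton. The \emph{Ho\c{s}ten-Morris number} $\lambda(n)$ counts the biconnected complexes on $[n-1]$, including both $\emptyset$ and $\{\emptyset\}$; see \cite{HM}.
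\end{definition}
Hubbard omits the empty set from his complexes, which is immaterial for the maximal ones. Every biconnected set of subsets lies in a maximally-biconnected complex, because closing it under subsets keeps it biconnected.

\begin{lemma}\label{lem:complex}
A complex on $[n]$ is maximally-biconnected if and only if it contains exactly one of $I$ and $I^c$, for each $I\subseteq[n]$. There are $\lambda(n)$ such complexes.
\end{lemma}
\begin{proof}
A complex is biconnected exactly when it contains no complementary pair. Suppose that a biconnected complex contains neither $I$ nor $I^c$, where we may assume $I\neq[n]$. Then it stays biconnected when the subsets of $I$ are added. This proves the first claim.

Now send a maximally-biconnected complex $\Delta$ to $\Gamma=\{I\subseteq[n-1]\mid I\cup\{n\}\in\Delta\}$, a biconnected complex on $[n-1]$. By the first claim, an inverse is given by
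\[ \Gamma\longmapsto\{I\cup\{n\}\mid I\in\Gamma\}\cup\{I\subseteq[n-1]\mid [n-1]\setminus I\notin\Gamma\}.\qedhere \]
\end{proof}

From now on $\Delta$ denotes a maximally-biconnected complex on $[n]$. We call its members \emph{short} and the other subsets of $[n]$ \emph{long}. Any two long sets meet; in particular long sets are non-empty. If $\Delta$ is not full, then exactly one singleton $\{j\}$ is long, and the long sets are those containing $j$.

\subsection{Hyperpolygon spaces.}
A representation of the doubled star-shaped quiver with dimension vector $(2,1,\ldots,1)$ consists of linear maps $\alpha_i:V\rar\CC$ and $\beta_i:\CC\rar V$, for $i\in[n]$. The scheme $\mu^{-1}(0)$ is defined by $\sum_i\beta_i\alpha_i=0$ and $\alpha_i\beta_i=0$, for all $i$. Put $D=(\CC^*)^n$ and
\[ G=(\GL(V)\times D)/\CC^*=(\SL(V)\times D)/\{\pm1\}. \]
The hyperpolygon spaces are the GIT quotients $\MM_\theta=\mu^{-1}(0)\git_\theta G$. We have $G/D=\PGL(V)$, and we set $T=G/\SL(V)=D/\{\pm1\}$. The character lattice $\Lambda$ of $T$ consists of the vectors in $\ZZ^n$ with even coordinate sum. We write $e_1,\ldots,e_n$ for the standard basis of $\ZZ^n$.

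For generic $\theta$, the morphism $\MM_\theta\rar\MM_0$ is a crepant resolution \cite[Theorem~3.4]{BCSRW}. Theorem \ref{thm:cox} therefore identifies our $X$ with the variety $\Spec(\Cox(\MM_\theta))$ used in \cite{Hubbard}. The spaces $\MM_\theta$ with $\theta\neq0$ play no other role below.

\subsection{The tree of lattices.}
Let $R$ be a discrete valuation ring with uniformiser $t$ and fraction field $K$. The homothety classes $[L]$ of $R$-lattices $L\subseteq K^2$ are the vertices of a tree \cite[Section~II.1]{Serre}, with the following properties.
\begin{enumerate}
\item[(T1)] The neighbours of $[L]$ correspond bijectively to the lines $m\subseteq L/tL$. The neighbour given by $m$ is the class of its preimage $L_m\subseteq L$.
\item[(T2)] Every vertex on the path from $[L]$ to $[L']$ has the form $[L+t^kL']$, with $k\in\ZZ$.
\item[(T3)] A line $\ell\subseteq K^2$ determines an end of the tree. The ray from $[L]$ to this end is formed by the lattices $(L\cap\ell)+t^kL$, for $k\geq0$. Its first edge corresponds to the reduction $\bar\ell\subseteq L/tL$ of $\ell$.
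\end{enumerate}
The lattices in (T3) have intersection $L\cap\ell$, so distinct lines give distinct ends.

\section{Constructing crepant resolutions}
\subsection{The variety $X$.}
We identify $\mathrm{Sym}^2V$ with $\mathfrak{sl}(V)$, so that $v^2$ is the nilpotent endomorphism $u\mapsto\det(v,u)v$. For $g\in\GL(V)$ we have
\begin{equation}\label{eq:conj}
g\,v^2g^{-1}=\det(g)^{-1}(gv)^2.
\end{equation}

\begin{definition}\label{def:X}
Let $\calX\subseteq V^n\times\CC^n$ be the subscheme defined by $\sum_ic_iv_i^2=0$. The group $G$ acts on it, with $(g,d)\in\SL(V)\times D$ sending $(v_i,c_i)$ to $(d_igv_i,d_i^{-2}c_i)$. Let $X=\calX\git\SL(V)$.
\end{definition}
By the first fundamental theorem, the $\Lambda$-graded algebra $\CC[X]$ is generated by the functions $\varphi_{i,j}=\det(v_i,v_j)$, of degree $e_i+e_j$, and $c_k$, of degree $-2e_k$.

\begin{lemma}\label{lem:ufd}
The rings $\CC[\calX]$ and $\CC[X]$ are unique factorisation domains whose units are constant. The open subset $\calX'\subseteq\calX$ where all $v_i$ are non-zero is big, and has dimension $3n-3$. Moreover $X\git T\cong\MM_0$, so $\MM_0$ is a normal variety.
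\end{lemma}
\begin{proof}
For $v\in V^n$, let $r$ be the rank of $v_1^2,\ldots,v_n^2$. The fibre of $\calX\rar V^n$ over $v$ is a vector space of dimension $n-r$. No three points of a smooth conic are collinear, so if $r\leq2$ then the non-zero $v_i$ lie on exactly $r$ lines. The locus of such $v$ has dimension at most $n+r$. Hence the locus $\{r=3\}$ is big in $V^n$, its preimage $\calE\subseteq\calX$ is a vector bundle of dimension $3n-3$, and
\[ \dim(\calX\setminus\calE)\leq 2n\leq 3n-5. \]
As $\calX$ is defined by three equations, each of its components has dimension at least $3n-3$. Thus $\calX$ is an irreducible complete intersection with a smooth big open subset $\calE$, and it is normal by Serre's criterion. It has the same class group and the same units as $\calE$, and hence as $V^n$. This proves the claim for $\CC[\calX]$. The claim for $\CC[X]$ follows, since $\SL(V)$ is connected and has no non-trivial characters, and so fixes the prime factors of any invariant. The subset $\calX'$ is big because $\{v_i=0\}$ has codimension two in $\calE$.

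The maps $(v,c)\mapsto cv^2$ and $(\alpha,\beta)\mapsto\beta\alpha$ identify the affine $\CC^*$-quotients of $V\times\CC$ and of $\{\alpha\beta=0\}$ with the nilpotent cone of $\mathfrak{sl}(V)$. So $\calX\git D$ and $\mu^{-1}(0)\git D$ are both the scheme of $n$-tuples of nilpotent matrices with sum zero. Dividing by $\SL(V)$ gives $X\git T\cong\MM_0$.
\end{proof}

\subsection{Stability.}
We regard $T^*\PP^1$ as the variety of pairs $(\ell,A)$, where $\ell\subseteq V$ is a line and $A\in\mathfrak{sl}(V)$ kills $\ell$. Such an $A$ is nilpotent, and if $A\neq0$ then $\ell$ is the only line that it preserves. The zero fibre of the moment map for the action of $\PGL(V)$ on $(T^*\PP^1)^n$ is
\[ Z=\Big\{(\ell_i,A_i)_{i\in[n]}\ \Big\vert\ \sum_iA_i=0\Big\}. \]
The map $(v_i,c_i)\mapsto(\CC v_i,c_iv_i^2)$ is a principal $D$-bundle $\calX'\rar Z$, so $Z$ is a variety of dimension $2n-3$.

\begin{definition}
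For $I\subseteq[n]$, let $B_I\subseteq Z$ be the closed subset where the lines $\ell_i$ with $i\in I$ coincide, and $A_j=0$ for all $j\notin I$. The \emph{$\Delta$-stable locus} is
\[ Z_\Delta=Z\setminus\bigcup_{I\text{ long}}B_I. \]
Let $Z^\free\subseteq Z$ and $X^\free\subseteq X$ be the loci with trivial stabiliser in $\PGL(V)$ and $T$ respectively.
\end{definition}
We have $B_\emptyset=(\PP^1)^n$, and every other $B_I$ is a vector bundle of rank $\#I-1$ over $(\PP^1)^{n-\#I+1}$. So each $B_I$ is irreducible, of codimension $n-3\geq2$ in $Z$.

\begin{lemma}\label{lem:free}
A point $z\in Z$ lies in $Z^\free$ if and only if the set $\{I\mid z\in B_I\}$ is biconnected. Consequently $Z^\free=\bigcup_\Delta Z_\Delta$.
\end{lemma}
\begin{proof}
If three of the lines $\ell_i$ are distinct, then the stabiliser is trivial. If there are exactly two distinct lines, then the torus fixing both scales each $A_i$ by a faithful character. If there is one line, then the unipotent group fixing it commutes with every $A_i$. So $z\notin Z^\free$ exactly when all the lines coincide, or there are two lines and all $A_i$ vanish. In the first case $z\in B_{[n]}$, and in the second $z\in B_I\cap B_{I^c}$ for some $I$.

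Conversely, let $z\in B_I\cap B_J$ with $I\cup J=[n]$. Unless all the lines coincide, $I$ and $J$ are disjoint, there are two lines, and all $A_i$ vanish. The last claim follows because $z\in Z_\Delta$ means that $\{I\mid z\in B_I\}\subseteq\Delta$.
\end{proof}

\begin{lemma}\label{lem:tot}
The loci $X^\free$ and $Z^\free$ have the same preimage $\calX^\free$ in $\calX$, and there is a commutative square of principal bundles
\[\begin{tikzcd}
\calX^\free \arrow[r,"D"] \arrow[d,"\SL(V)"'] & Z^\free \arrow[d,"\PGL(V)"] \\
X^\free \arrow[r,"T"] & \MM_\tot.
\end{tikzcd}\]
Here $\MM_\tot$ is a smooth integral scheme of finite type with trivial canonical bundle, and the natural morphism $\MM_\tot\rar\MM_0$ is birational.
\end{lemma}
\begin{proof}
A point $x$ lies in $X^\free$ if and only if the degrees of the generators of $\CC[X]$ not vanishing at $x$ span the lattice $\Lambda$. In that case let $f$ be the product of these generators. Then $\CC[X_f]$ has a unit in every degree, so $X_f\cong T\times(X_f\git T)$. Gluing the finitely many quotients $X_f\git T$ gives $\MM_\tot$ and the bottom arrow.

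Let $p\in\calX$ have image $x\in X$. Suppose that $v_i=0$, or that all the vectors lie on one line. Then $p$ does not map to $Z^\free$, and $x$ is fixed by the element of $T$ that changes the $i$-th sign. In all other cases $p\in\calX'$ and some $\varphi_{i,j}(p)\neq0$. Since $\calX\rar X$ is a trivial $\SL(V)$-bundle over $\{\varphi_{i,j}\neq0\}$, the stabiliser of $p$ in $G$ is then isomorphic to the stabilisers of its images in both $X$ and $Z$. This gives the first claim and the top and left arrows. Composing local sections shows that $\calX^\free\rar\MM_\tot$ is a principal $G$-bundle, and dividing by $D$ gives the right arrow. By (F3), $\MM_\tot$ is smooth and symplectic.

Finally, $h=\prod_{i<j}c_ic_j\varphi_{i,j}^2$ is a non-zero function of degree zero, and $X_h\subseteq X^\free$. So $\MM_\tot\rar\MM_0$ is an isomorphism over $\{h\neq0\}$.
\end{proof}

\begin{definition}
Let $\MM_\Delta\subseteq\MM_\tot$ be the image of $Z_\Delta$, an open subset, and let $X_\Delta\subseteq X^\free$ be its preimage. Let $\BB_I\subseteq\MM_\tot$ be the image of $B_I\cap Z^\free$, a closed subset.
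\end{definition}
By Lemma \ref{lem:free}, the $\MM_\Delta$ cover $\MM_\tot$, and $\BB_I\cap\BB_J=\emptyset$ whenever $I\cup J=[n]$. In particular $\BB_{[n]}=\emptyset$.

\subsection{Properness.}
\begin{proposition}\label{prop:proper}
The morphism $\MM_\Delta\rar\MM_0$ is a crepant resolution.
\end{proposition}
\begin{proof}
It suffices to prove properness. The morphism is then an isomorphism over a big open subset of the normal variety $\MM_0$, so a volume form on $\MM_\Delta$ trivialises both canonical sheaves.

We use the valuative criterion, in the form that includes separatedness. Let $R$ be a discrete valuation ring, and take a $K$-point of $\MM_\Delta$ whose image in $\MM_0$ extends over $R$. We must show that it has exactly one extension to an $R$-point of $\MM_\Delta$. Lift it to $z=(\ell_i,A_i)\in Z_\Delta(K)$, and let
\[ H=\{[L]\mid A_iL\subseteq L\text{ for all }i\}. \]
For $[L]\in H$, a basis of $L$ turns $z$ into an $R$-point of $Z$. Let $z_L=(\bar\ell_i,\bar A_i)$ be its reduction modulo $t$. If $z_L$ is $\Delta$-stable, then we obtain an extension that depends only on $[L]$. Every extension arises in this way, because it lifts to an $R$-point of $Z_\Delta$ that is conjugate to $z$ over $K$. So it is enough to show that $z_L$ is $\Delta$-stable for exactly one $[L]\in H$.

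\medskip
\emph{Step 1. The set $H$ is a non-empty subtree.} The traces $\tr(A_iA_j)$ are regular functions on $\MM_0$, so their values at $z$ lie in $R$. We have
\[ A_i^2=0,\qquad A_iA_j+A_jA_i=\tr(A_iA_j)\cdot\mathrm{id}. \]
Hence the $R$-algebra generated by the $A_i$ is spanned by the finitely many products $A_{i_1}\cdots A_{i_k}$ with $i_1<\cdots<i_k$. Applying this algebra to any lattice produces a lattice preserved by every $A_i$. So $H$ is non-empty, and it is connected by (T2).

\medskip
\emph{Step 2. The stable vertices are the sinks of $H$.} Each edge of the tree divides the ends $\ell_1,\ldots,\ell_n$ between its two sides, and so divides $[n]$ into a short set and a long set. Direct the edge towards the long side. By (T3), the edge joining $[L]$ to $[L_m]$ points away from $[L]$ exactly when $I_m=\{i\mid\bar\ell_i=m\}$ is long. The sets $I_m$ are disjoint and any two long sets meet, so at most one edge points away from any vertex.

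Let $[L]\in H$. Then $[L_m]\in H$ if and only if every $\bar A_j$ preserves $m$, that is, $\bar A_j=0$ for all $j\notin I_m$. Now $z_L$ is unstable precisely when this holds for some $m$ with $I_m$ long. So $z_L$ is $\Delta$-stable if and only if $[L]$ is a \emph{sink} of $H$, meaning that no edge of $H$ points away from it.

\medskip
\emph{Step 3. There is exactly one sink.} The path between two distinct sinks would contain a vertex with two edges pointing away from it, so there is at most one sink.

Suppose there is none. Following the arrows from a vertex $[L]\in H$ then gives an infinite ray in $H$. The long sets lying ahead of its successive edges decrease, so their intersection $I$ is long, and in particular non-empty. It consists of those $i$ for which $\ell_i$ is the end of the ray. Thus $I=\{i\mid\ell_i=\ell\}$ for a line $\ell$. Each $A_j$ preserves all the lattices $(L\cap\ell)+t^kL$, so it preserves their intersection $L\cap\ell$. Therefore $A_j=0$ for all $j\notin I$. This says that $z\in B_I$, contradicting $z\in Z_\Delta(K)$.
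\end{proof}

\section{Cox rings}
\subsection{Embedding a crepant resolution in $\MM_\tot$.}
The open subset $X_\Delta\subseteq X$ is big. Indeed, its preimage in $\calX$ is big, since $\calX'\subseteq\calX$ and $Z_\Delta\subseteq Z$ are. By Lemma \ref{lem:ufd}, a prime divisor of $X$ missing $X_\Delta$ would have a single equation. That equation would have no zeros on a big open subset of $\calX$, and so would be constant.

\begin{proposition}\label{prop:embed}
Let $\MM\rar\MM_0$ be a crepant resolution. Then $\Pic(\MM)\cong\Lambda$ and $\Cox(\MM)\cong\CC[X]$, and there is an open immersion $\MM\rar\MM_\tot$ over $\MM_0$.
\end{proposition}
\begin{proof}
Fix any $\Delta$. By Proposition \ref{prop:proper} and (F1), $\MM$ and $\MM_\Delta$ share a big open subset $W$. Its preimage $\widehat W\subseteq X_\Delta$ is big in $X$, so it has trivial Picard group and only constant units. The $T$-linearised line bundles on $\widehat W$ are therefore classified by $\Lambda$. By descent $\Pic(\MM)=\Pic(W)=\Lambda$, and the sections of the line bundle attached to $\theta\in\Lambda$ are the functions of degree $\theta$ on $\widehat W$. Summing over $\theta$ gives $\Cox(\MM)=\CC[\widehat W]=\CC[X]$.

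Line bundles on $W$ extend to the smooth variety $\MM$, so $\widehat W\rar W$ extends to a principal $T$-bundle $\widehat\MM\rar\MM$. Since $\widehat W$ is big in $\widehat\MM$, its inclusion in the affine variety $X$ extends to a $T$-equivariant birational morphism $\iota:\widehat\MM\rar X$.

Let $U\subseteq\MM$ be a non-empty affine open subset. By (F2) and factoriality, the preimage of $W\setminus U$ is cut out in $\widehat W$ by one function $f\in\CC[X]$. The normal affine varieties $\widehat\MM|_U$ and $X_f$ then share the big open subset $\widehat W\cap X_f$, so $\iota$ maps the first isomorphically onto the second. Hence $\iota$ is quasi-finite, and it is an open immersion by Zariski's main theorem. Its image lies in $X^\free$. Dividing by $T$ gives an open immersion $\MM\rar\MM_\tot$, which commutes with the maps to $\MM_0$ because it does so on $W$.
\end{proof}

\subsection{Generators and relations.}
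The presentation is not used in what follows. We derive it in the same way as Hubbard does.

\begin{proof}[Proof of Theorem \ref{thm:cox}]
By Proposition \ref{prop:embed}, only the relations remain to be found. The invariant ring $\CC[V^n\times\CC^n]^{\SL(V)}$ is generated by the $\varphi_{i,j}$ and $c_k$, subject to the Pl\"ucker relations. By complete reducibility, the invariants in the ideal of $\calX$ are the functions $\tr(F\cdot\sum_kc_kv_k^2)$, where $F:V^n\times\CC^n\rar\mathrm{Sym}^2V$ is an equivariant polynomial map. Such maps are the same as invariants that are quadratic in one extra vector. So by the first fundamental theorem they are generated, over the invariant ring, by the maps $F=v_iv_j$. These give the relations $-\sum_k\varphi_{i,k}\varphi_{j,k}c_k$.
\end{proof}

\section{The classification of crepant resolutions}
\subsection{Two degenerations.}
In this subsection $\MM\subseteq\MM_\tot$ is an open subset that is proper over $\MM_0$, and an \emph{arc} is a $\CC[[t]]$-point. We specify points of $Z$ by their coordinates $(v_i,c_i)$ in $\calX'$.

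For $\emptyset\neq I\subsetneq[n]$, let $E_I$ be the vector space of tuples $u=((c_i)_{i\in I},(a_j)_{j\notin I})$ with $\sum_{i\in I}c_i=0$. Let $b_I(u)\in B_I$ be the point with coordinates
\[ \big((1,0),c_i\big)\ \text{ for }i\in I,\qquad \big((a_j,1),0\big)\ \text{ for }j\notin I. \]
These points have two properties.
\begin{enumerate}
\item[(B1)] If $\MM$ meets $\BB_I$, then $b_I(u)$ lies over $\MM$ for general $u\in E_I$. This holds because the $\PGL(V)$-orbits of the points $b_I(u)$ fill a dense subset of $B_I$.
\item[(B2)] If some $c_i\neq0$, then $b_I(u)\in Z_\Delta$ for every $\Delta$ containing $I$. Indeed, $b_I(u)\in B_J$ forces $i\in J$, and hence $J\subseteq I$.
\end{enumerate}

\begin{lemma}\label{lem:flop}
For any $I\subseteq[n]$, the subset $\MM$ does not meet both $\BB_I$ and $\BB_{I^c}$.
\end{lemma}
\begin{proof}
Put $J=I^c$, and suppose that $\MM$ meets both. Since $\BB_{[n]}=\emptyset$, the sets $I$ and $J$ are non-empty. For $a\in\CC^n$ and $c\in\CC[[t]]^n$, consider the coordinates
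\[
\begin{array}{c|cc}
 & i\in I & j\in J\\ \hline
\gamma & \big((1,ta_i),\,c_i\big) & \big((a_j,1),\,tc_j\big)\\[2pt]
\gamma' & \big((1,a_i),\,tc_i\big) & \big((ta_j,1),\,c_j\big).
\end{array}
\]
For either row, the equation of $\calX$ is equivalent to
\begin{equation}\label{eq:arc}
\sum_{i\in I}c_i+t\sum_{j\in J}a_j^2c_j=0,\qquad
\sum_{j\in J}c_j+t\sum_{i\in I}a_i^2c_i=0,\qquad
\sum_{k=1}^na_kc_k=0.
\end{equation}
A solution thus gives two arcs $\gamma,\gamma'$ in $Z$. By \eqref{eq:conj}, the matrix $\mathrm{diag}(t,1)$ carries $\gamma$ to $\gamma'$ over $\CC((t))$.

We first solve \eqref{eq:arc} at $t=0$. Put $u=((c_i)_{I},(a_j)_{J})$ and $u'=((-c_j)_{J},(a_i)_{I})$. The solutions are the pairs $(u,u')\in E_I\times E_J$ on which the bilinear form $\sum_ka_kc_k$ vanishes. We have $\gamma(0)=b_I(u)$, and swapping the two coordinates of $V$ carries $\gamma'(0)$ to $b_J(u')$. The bilinear form has rank $n-2\geq2$, so its zero locus is an irreducible quadric. This quadric contains $E_I\times0$ and $0\times E_J$, so it surjects onto both factors. By (B1), both $\gamma(0)$ and $\gamma'(0)$ lie over $\MM$ for a general solution.

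For a general solution it is also true that $a$ is not in the span of the indicator vectors of $I$ and $J$, since $(a,0)$ is a solution for every $a$. The three linear equations \eqref{eq:arc} on $c$ are then independent at $t=0$, so the solution lifts to $\CC[[t]]$. We obtain two arcs in $\MM$ with the same generic point. Their closed points lie in the disjoint sets $\BB_I$ and $\BB_J$, which is impossible because $\MM$ is separated.
\end{proof}

\begin{lemma}\label{lem:shrink}
Suppose that $\MM$ meets $\BB_I$, where $\#I\geq3$. Then $\MM$ meets $\BB_{I\setminus\{q\}}$, for every $q\in I$.
\end{lemma}
\begin{proof}
We have $I\neq[n]$. Since $\#I\geq3$, there is $u\in E_I$ with $c_q=0$ and some $c_i\neq0$. Choose $w\in E_I$ general. By (B2), $b_I(u+tw)$ defines an arc $\gamma$ in $\BB_I$. Its closed point lies in $\BB_{I\setminus\{q\}}$, and its generic point lies in $\MM$ by (B1).

By properness there is an arc $\gamma'$ in $\MM$ with the same generic point. Choose $\Delta$ with $\gamma'(0)\in\MM_\Delta$. As $\BB_I$ is closed, it contains $\gamma'(0)$, so $I\in\Delta$. By (B2) we also have $\gamma(0)\in\MM_\Delta$. Both arcs therefore lie in $\MM_\Delta$, which is separated by Proposition \ref{prop:proper}. Hence $\gamma(0)=\gamma'(0)\in\MM$.
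\end{proof}

\subsection{Orbit cones.}
We now recall the sets that appear in Theorems \ref{thm:main} and \ref{thm:polygon}, from \cite[Sections~4.2 and~5.2]{Hubbard}. The \emph{orbit cone} $\omega_x\subseteq\QQ^n$ of $x\in X$ is generated by the degrees of the homogeneous functions not vanishing at $x$. Equivalently, it is generated by the vectors $e_i+e_j$ with $\varphi_{i,j}(x)\neq0$ and $-e_k$ with $c_k(x)\neq0$. For a partition $P$ of $[n]$ and for $j\in[n]$, put
\[ \omega_P=\cone(e_i+e_k\mid i,k\text{ in different parts of }P),\qquad C_j=\cone(e_j,\ e_i+e_j\mid i\neq j). \]

\begin{definition}\label{def:Psi}
If $\Delta$ is full, let $\Phi_\Delta$ be the set of cones $\omega_P$ for which every part of $P$ is short. If instead $\{j\}$ is long, let $\Phi_\Delta=\{C_j\}$. Let $\Psi_\Delta$ be the set of orbit cones of points of $X^\free$ that contain a member of $\Phi_\Delta$, and put $U(\Psi_\Delta)=\{x\in X\mid\omega_x\in\Psi_\Delta\}$. For $\Delta$ full, put $U(\Phi_\Delta)=\{y\in Y\mid\omega_y\in\Phi_\Delta\}$.
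\end{definition}

\begin{lemma}\label{lem:cones}
We have $U(\Psi_\Delta)=X_\Delta$. If $\Delta$ is full, then $U(\Phi_\Delta)=Y\cap X_\Delta$.
\end{lemma}
\begin{proof}
Suppose that $\omega_x$ contains some $\tau\in\Phi_\Delta$. Each coordinate is positive somewhere on $\tau$, so for each $i$ some $\varphi_{i,j}(x)\neq0$. A preimage of $x$ in $\calX$ therefore lies in $\calX'$, and gives a point $z\in Z$. If $z\in B_I$, then the linear form $\sum_{j\notin I}\theta_j-\sum_{i\in I}\theta_i$ is non-negative on $\omega_x$. But for $I$ long this form is negative on a generator of $\tau$: if $\tau=\omega_P$ then $I$ meets two parts of $P$, and if $\tau=C_j$ then $j\in I$. Hence $z\in Z_\Delta$ and $x\in X_\Delta$.

Conversely, let $x\in X_\Delta$ correspond to $z\in Z_\Delta$. Let $P$ be the partition of $[n]$ recording which lines $\ell_i$ coincide, and let $N=\{k\mid A_k\neq0\}$. If $k\in N$ and $\ell_j\neq\ell_k$, then $e_j=(e_j+e_k)-e_k\in\omega_x$. There are three cases.
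\begin{enumerate}
\item $N$ is empty, that is, $x\in Y$. Then $z\in B_I$ for every $I\in P$, so all parts of $P$ are short. Thus $\Delta$ is full and $\omega_x=\omega_P\in\Phi_\Delta$.
\item $N$ is non-empty and lies in one part $I$ of $P$. Then $z\in B_I$, so $I$ is short. The cone $\omega_x$ contains $C_j$ for every $j\notin I$. It therefore contains $\omega_Q$, where $Q$ consists of $I$ and singletons. One of these cones belongs to $\Phi_\Delta$.
\item $N$ meets two parts of $P$. Then $\omega_x$ contains every $e_j$, and so every member of $\Phi_\Delta$.
\end{enumerate}
Since $X_\Delta\subseteq X^\free$, both claims follow.
\end{proof}

\subsection{The bijection.}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:cones}, $U(\Psi_\Delta)$ is an open subset of $X$ and a principal $T$-bundle over $\MM_\Delta$. So the good quotient $U(\Psi_\Delta)\git T$ exists and equals $\MM_\Delta$. It is a crepant resolution by Proposition \ref{prop:proper}.

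\medskip
\emph{Step 1. Surjectivity.} Let $\MM$ be a crepant resolution, regarded as an open subset of $\MM_\tot$ by Proposition \ref{prop:embed}. We claim that
\[ \Sigma=\{I\subseteq[n]\mid\MM\cap\BB_I\neq\emptyset\} \]
is biconnected. If not, choose $I,J\in\Sigma$ with $I\cup J=[n]$ and $\#I+\#J$ minimal, labelled so that $\#I\geq\#J$. By Lemma \ref{lem:flop} there is some $q\in I\cap J$. Since $n\geq5$ we have $\#I\geq3$, so $I\setminus\{q\}\in\Sigma$ by Lemma \ref{lem:shrink}. This contradicts minimality.

Hence $\Sigma\subseteq\Delta$ for some $\Delta$, which means that $\MM\subseteq\MM_\Delta$. Both are proper over $\MM_0$, so $\MM$ is closed as well as open in the irreducible variety $\MM_\Delta$. Thus $\MM=\MM_\Delta$.

\medskip
\emph{Step 2. Injectivity.} Let $\psi:\MM_\Delta\rar\MM_{\Delta'}$ be an isomorphism over $\MM_0$. It is the identity at the generic point, and hence on $W=\MM_\Delta\cap\MM_{\Delta'}$, which is big in both varieties. In each of them, the zero locus of a generator $\varphi_{i,j}$ or $c_k$ has pure codimension one, so it is the closure of its intersection with $W$. Therefore $\psi$ preserves these zero loci. Each $\BB_I$ is an intersection of such loci, so $\BB_I$ meets $\MM_\Delta$ if and only if it meets $\MM_{\Delta'}$.

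When $\#I\geq2$, property (B2) shows that $\BB_I$ meets $\MM_\Delta$ exactly when $I\in\Delta$. So $\Delta$ and $\Delta'$ have the same members of size at least two. Every complementary pair includes a set of this size, so $\Delta=\Delta'$ by Lemma \ref{lem:complex}.
\end{proof}

Corollary \ref{cor:count} follows from the count in Lemma \ref{lem:complex}.

\section{Complete polygon spaces}
\begin{proof}[Proof of Theorem \ref{thm:polygon}]
Note that $(Y\cap X^\free)/T=\BB_\emptyset$, which is irreducible. Let $\Delta$ be full. By Lemma \ref{lem:cones}, $U(\Phi_\Delta)$ has the geometric quotient $\calP_\Delta=\BB_\emptyset\cap\MM_\Delta$. This is a closed subset of one fibre of $\MM_\Delta\rar\MM_0$, so it is complete. It meets $\BB_I$ if and only if $I\in\Delta$, as one sees by making the lines indexed by $I$ equal and the others general. So the assignment is well defined and injective.

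Now let $U\subseteq Y$ be a non-empty invariant open subset with a complete geometric quotient $\calP$. The fibres of $U\rar\calP$ are orbits and the general fibre has dimension $n$, so every point of $U$ has finite stabiliser. A point of $Y$ is fixed by a one-parameter subgroup of $T$ if some $v_i=0$, or if the $v_i$ lie on at most two lines. Hence $U\subseteq X^\free$, and $\calP$ is open in $\BB_\emptyset$.

The set $\Sigma=\{I\mid\calP\cap\BB_I\neq\emptyset\}$ is a full complex. If it contained a pair $I,I^c$, then the arcs in the proof of Lemma \ref{lem:flop}, with $c=0$ and $a$ general, would both lie over $\calP$ and contradict its separatedness. So $\Sigma\subseteq\Delta$ for some full $\Delta$. Then $\calP\subseteq\calP_\Delta$, and equality holds because $\calP$ is complete. Finally, exactly $n$ of the $\lambda(n)$ maximally-biconnected complexes are not full.
\end{proof}

\end{document}
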